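\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\kk}{\mathbf k}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\HH}{\mathit{HH}}
\newcommand{\BB}{\mathit{BB}}
\newcommand{\BDB}{\mathbb{BB}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Geometry and complexity of bigraded barcodes]
{The geometry and complexity of bigraded persistence barcodes}
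\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the persistent double homology of a finite sample of a metric graph at small scales, in terms of the beta invariant of the graph and the family of subsamples that cover it. We deduce a Weyl law, which recovers the total length of a $2$-connected graph from the bigraded barcodes of its samples. We then prove that it is $\PSPACE$-complete to decide whether the double homology of a Vietoris--Rips complex has rank two. This holds on a class of planar point clouds whose ordinary bigraded barcodes, over any finite field, can be computed in polynomial time.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a finite metric space with Vietoris--Rips filtration $\{R(X,t)\}_{t\ge0}$. Toric topology attaches to each $R(X,t)$ a moment-angle complex $\cZ_{R(X,t)}$, whose bigraded homology is the sum of the reduced homology groups of $R(J,t)$ over all subsamples $J\subset X$. Limonchenko, Panov, Song and Stanley~\cite{LPSS} equipped this sum with a second differential, whose homology is the double homology $\HH_*(\cZ_{R(X,t)})$. Letting $t$ vary gives two bigraded barcodes: $\BB(X)$ for ordinary homology and $\BDB(X)$ for double homology.

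Bahri, Limonchenko, Panov, Song and Stanley~\cite{BLPSS} proved that $\BDB(X)$, unlike $\BB(X)$, is stable in the Gromov--Hausdorff distance. This leaves two basic questions. The first is what $\BDB(X)$ says about the space from which $X$ was sampled. For classical persistent homology the answer is given by theorems such as Latschev's~\cite{Lat}. The second is whether $\BDB(X)$ can be computed efficiently. The expectation stated in~\cite{BLPSS} is that double homology, being smaller than ordinary bigraded homology, is also easier to compute. We answer the first question for metric graphs, and use the answer to show that this expectation fails unless $\mathsf P=\PSPACE$.

Double homology has been studied for cycles, joins and chordal graphs~\cite{LPSS}, for complexes glued along a face~\cite{SV}, and for certain spheres and manifolds~\cite{Val,KSV}. Its possible ranks are considered in~\cite{ZZ}. Caputi, Celoria and Collari related it to \"uberhomology and to connected dominating sets~\cite{CCC1,CCC2}. We know of no earlier description for dense samples of a space. As for complexity, the homology of the clique complex of a graph is $\mathsf{NP}$-hard to compute~\cite{AS}, and Rudolph~\cite{Rud} proved that its nonvanishing in a given degree is $\PSPACE$-complete in characteristic zero. Those results concern complexes of unbounded dimension. The complexes in our reduction are three-dimensional, and each of their full subcomplexes is homotopy equivalent to a graph, so all the difficulty comes from the second differential.

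In Section~\ref{sec-prelim} we recall the definitions and prove some lemmas about functors on a cube.

In Section~\ref{sec-graphs} we prove a structure theorem for a sample $X$ of a metric graph $\Gamma$ (Theorem~\ref{thm-structure}). At a small scale $t$, the double homology consists of two constant classes and $2\beta(\Gamma)$ shifted copies of the cohomology of the family of subsamples whose $t/2$-balls cover $\Gamma$. Here $\beta(\Gamma)$ is Crapo's beta invariant. This leads to a Weyl law (Theorem~\ref{thm-weyl}). If $\Gamma$ is $2$-connected, with edge set $E$ and total length $L$, then every sufficiently dense sample has mod~$2$ classes at scale $t$ besides the two constant ones, and all their bidegrees $(-i,2j)$ satisfy
\[
  \Bigl|\,j-\frac{2L}{t}\,\Bigr|\le 3|E|.
\]
Thus the barcodes of samples, even noisy ones, determine $L$ in the limit. For manifolds of higher dimension we obtain only an order of magnitude, and only for \v Cech complexes (Example~\ref{ex-manifold}).

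In Section~\ref{sec-complexity} we consider point clouds in a strip $\ZZ\times\{0,\dots,w\}$ of fixed width. Over a finite field, the whole of $\BB(X)$ can be computed in polynomial time. Yet for a suitable $w$ it is $\PSPACE$-complete, over every field, to decide whether $\HH_*(\cZ_{R(X,2)})$ has rank two (Theorem~\ref{thm-hard}). Approximating $\BDB(X)$ is hard as well. The theorem also bears on the problem of characterizing the complexes with double homology of rank two, raised in~\cite{LPSS,SV}: no characterization by efficiently checkable certificates exists unless $\mathsf{NP}=\PSPACE$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Double homology and functors on a cube}
Coefficients are taken in a principal ideal domain $\kk$, which is a field whenever barcodes are mentioned. Let $V$ be a finite ordered set and $F$ a functor from the poset $2^V$ to $\kk$-modules. As in~\cite[\S3.4]{BLPSS}, form the cochain complex
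\[
  C^j(F)=\bigoplus_{|J|=j}F(J).
\]
The component $F(J)\to F(J\sqcup\{v\})$ of its differential is the structure map multiplied by $(-1)^{\#\{u\in J\colon u<v\}}$. Up to isomorphism, the complex does not depend on the order. We write $\cH^j(F)$ for its cohomology, and call $F$ \emph{acyclic} if $\cH^*(F)=0$.

For a simplicial complex $K$ with vertex set $V$, put $F_p(J)=\widetilde H_p(K_J)$, where $K_J$ is the full subcomplex on $J$. Then
\[
  H_{-i,2j}(\cZ_K)=C^j(F_{j-i-1}),\qquad
  \HH_{-i,2j}(\cZ_K)=\cH^j(F_{j-i-1}),
\]
see~\cite{LPSS}. The reader may take these formulae as definitions. We write $A_{(-i,2j)}$ for a module $A$ placed in bidegree $(-i,2j)$. Bidegrees other than $(0,0)$ and $(-1,4)$ are called \emph{nontrivial}.

The complex $R(X,t)$ consists of the subsets of $X$ of diameter at most $t$. The barcodes of $t\mapsto H_{*,*}(\cZ_{R(X,t)})$ and $t\mapsto\HH_{*,*}(\cZ_{R(X,t)})$ are $\BB(X)$ and $\BDB(X)$. Let $W_\infty$ denote the bottleneck distance, with bars matched within each bidegree.

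\begin{theorem}[\cite{BLPSS}]\label{thm-stability}
For finite metric spaces $X$ and $Y$,
\[
  W_\infty(\BDB(X),\BDB(Y))\le 2d_{GH}(X,Y).
\]
\end{theorem}

Call $v\in V$ \emph{idle} for $F$ if every map $F(J)\to F(J\cup\{v\})$ is an isomorphism. Given a splitting $V=V_1\sqcup V_2$, the \emph{fibre} of $F$ over $J\subset V_1$ is the functor $F^J(I)=F(J\cup I)$ on $2^{V_2}$.

\begin{lemma}\label{lem-fibre}\
\begin{itemize}
\item[(a)] A functor with an idle element is acyclic.
\item[(b)] If $\cH^j(F)\ne0$, then $\cH^{j-|J|}(F^J)\ne0$ for some $J\subset V_1$. A natural transformation which is a quasi-isomorphism on every fibre is a quasi-isomorphism.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), $C(F)$ is a shift of the cone of an isomorphism; compare the treatment of ghost vertices in~\cite{SV}. For (b), filter $C(F)$ by $|J|$. The associated graded complex is the sum of the complexes $C(F^J)$, with degrees raised by $|J|$.
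\end{proof}

Suppose a family $\cA\subset2^V$ is the intersection of an upward closed family and a downward closed family. We identify $\cA$ with the functor that equals $\kk$ on $\cA$ and $0$ elsewhere, with identity maps between nonzero values. Upward closed subfamilies of $\cA$ give subcomplexes of $C(\cA)$, and downward closed ones give quotients. For a simplicial complex $K$, viewed as a family, $\cH^j(K)=\widetilde H^{j-1}(K)$.

\subsection{Cycle modules and the beta invariant}
Let $\Gamma$ be a finite connected graph with $\nu$ vertices and edge set $E\ne\varnothing$, possibly with loops and multiple edges. Let $\beta(\Gamma)$ be the coefficient of the monomial $y$ in its Tutte polynomial. It is $1$ for a single loop and $0$ for any other graph with a loop or a bridge. For the remaining graphs, $\beta(\Gamma)=\beta(\Gamma\setminus e)+\beta(\Gamma/e)$ for every edge $e$. When $|E|\ge2$ this is Crapo's invariant~\cite{Cra}, and it is positive exactly when $\Gamma$ is \emph{$2$-connected}, that is, has no loop and no cut vertex.

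For $S\subset E$, let $Z_\Gamma(S)$ be the module of $1$-cycles supported on $S$. The next lemma is a version for graphs of a calculation of Everitt and Turner~\cite{ET} for hyperplane arrangements.

\begin{lemma}\label{lem-beta}
We have $\cH^\nu(Z_\Gamma)\cong\kk^{\beta(\Gamma)}$, and $\cH^j(Z_\Gamma)=0$ for $j\ne\nu$.
\end{lemma}

\begin{proof}
This is clear for a single loop. A bridge is idle. If $e$ is a loop and $e'$ is another edge, then $Z_\Gamma(S)=Z_\Gamma(S\setminus\{e\})\oplus Z_\Gamma(S\cap\{e\})$, where $e$ is idle for the first summand and $e'$ for the second. In the remaining case, fix an edge $e$. The sets containing $e$ give a subcomplex isomorphic to $C(Z_{\Gamma/e})$ with degrees raised by one, and the quotient is $C(Z_{\Gamma\setminus e})$. By induction, both have free cohomology concentrated in degree $\nu$, and the ranks add up to $\beta(\Gamma)$.
\end{proof}

\subsection{Independence complexes}
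The \emph{independence complex} $\Ind(G)$ of a simple graph $G$ consists of the sets of vertices that contain no edge.

Let $K\subset2^V$ be a simplicial complex, possibly with ghost vertices. Let $P$ be a graph on new vertices, given together with some edges joining it to $V$. Define $K[P]$ as the complex of sets $J\cup I$, with $J\in K$ and $I\in\Ind(P)$, that contain no joining edge. If $K=\Ind(G)$, then $K[P]$ is the independence complex of the enlarged graph. We say that $J$ \emph{blocks} a set of vertices of $P$ if each of them has a neighbour in $J$. The following lemma extends constructions of Nagel--Reiner~\cite{NR} and Csorba~\cite{Cso}.

\begin{lemma}\label{lem-attach}\
\begin{itemize}
\item[(a)] If $P$ has no edges, then $\cH^j(K[P])\cong\cH^j(\cA)$, where $\cA$ consists of the $J\in K$ that block all vertices of $P$.
\item[(b)] Let $P$ be complete bipartite with two nonempty parts, and suppose that no $J\in K$ blocks both. Then $\cH^{j+1}(K[P])\cong\cH^j(K')$, where $K'$ consists of the $J\in K$ that block neither part.
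\end{itemize}
\end{lemma}

\begin{proof}
(a) The family $\cA$ is upward closed in $K[P]$. Over $J\in K\setminus\cA$, any unblocked vertex is idle for the fibre. So $C(\cA)\to C(K[P])$ is a quasi-isomorphism by Lemma~\ref{lem-fibre}.

(b) The fibre of $K[P]$ over $J\in K$ is the disjoint union of the simplices spanned by the unblocked vertices of the two parts. For $J\notin K'$ it is a single nonempty simplex. For $J\in K'$ its inclusion in $\Ind(P)\simeq S^0$ is a homotopy equivalence. Hence both restriction maps in
\[
  C(K[P])\longrightarrow C(K'[P])\longleftarrow C(K')\otimes C(\Ind(P))
\]
are quasi-isomorphisms.
\end{proof}

\section{Double homology of sampled graphs}\label{sec-graphs}

\subsection{Covering subsamples}
Let $M$ be a compact metric space. For a finite set $J\subset M$, write $U(J,r)$ for the union of the closed balls of radius $r$ centred at the points of $J$. We call $J$ \emph{$r$-dense} if $U(J,r)=M$.

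\begin{definition}
For a nonempty subset $X\subset M$, let $N(X,r)$ be the simplicial complex of finite sets $J\subset X$ with $U(J,r)\ne M$. If $X$ is finite, its family of \emph{covering subsamples} is $\Cov(X,r)=2^X\setminus N(X,r)$.
\end{definition}

Since the family $2^X$ is acyclic, there is an isomorphism
\begin{equation}\label{eq-cov}
  \cH^q(\Cov(X,r))\cong\widetilde H^{q-2}(N(X,r)).
\end{equation}
It is natural in $r$: as $r$ increases, $\Cov(X,r)$ grows and $N(X,r)$ shrinks.

For the rest of this section, $\Gamma$ is a finite connected metric graph without loops, with its path metric. It has $\nu$ vertices, edge set $E\ne\varnothing$, Euler characteristic $\chi=\nu-|E|$ and total length $L$. Its shortest edge has length $\ell$, so every cycle has length at least $2\ell$. The following fact is standard; compare~\cite{Vir}.

\begin{proposition}\label{prop-nerve}
For finite $J\subset\Gamma$ and $0\le t<\ell/2$, there is a homotopy equivalence $R(J,t)\simeq U(J,t/2)$. On homology it is natural in $J$ and $t$.
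\end{proposition}

\begin{proof}
Let $\sigma\subset J$ have diameter at most $t$, and let $x\in\sigma$. The balls of radius $t/2$ centred at the points of $\sigma$ lie in the ball of radius $3t/2$ about $x$. This ball is a tree, because $3t/2<\ell$. The small balls are therefore pairwise intersecting subtrees of a tree, and their intersection is a nonempty subtree. Conversely, the centres of $t/2$-balls with a common point have diameter at most $t$. So $R(J,t)$ is the nerve of a good cover of $U(J,t/2)$ by subpolyhedra, and the functorial nerve theorem~\cite{BKRR} applies.
\end{proof}

\begin{theorem}\label{thm-structure}
Let $X\subset\Gamma$ be finite and $\ell/4$-dense. For $0\le t<\ell/2$, put
\[
  A_t^j=\cH^{j-\chi}\bigl(\Cov(X,t/2)\bigr)^{\oplus\beta(\Gamma)}.
\]
Then $A^j_t=0$ for $j\le4$, and there is an isomorphism, natural in $t$,
\begin{equation}\label{eq-structure}
  \HH_*(\cZ_{R(X,t)})\cong\kk_{(0,0)}\oplus\kk_{(-1,4)}\oplus
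  \bigoplus_{j}\Bigl((A^j_t)_{(2-j,\,2j)}\oplus(A^j_t)_{(3-j,\,2j-4)}\Bigr).
\end{equation}
\end{theorem}

\begin{proof}
Put $K=R(X,t)$ and $F_p(J)=\widetilde H_p(K_J)$. Let $E(J)$ be the set of edges contained entirely in $U(J,t/2)$. By Proposition~\ref{prop-nerve}, $F_p=0$ for $p\ge2$ and $F_1(J)=Z_\Gamma(E(J))$.

To compute $\cH^*(F_1)$ we enlarge the cube by one coordinate for each edge. Define a functor on the subsets of $X\sqcup E$ by
\[
  \Psi(J\sqcup S)=Z_\Gamma\bigl(E(J)\cap S\bigr).
\]
Let $\Psi'$ be the subfunctor that equals $\Psi$ when $S=E$ and is zero otherwise. Let $\Psi''$ be the subfunctor that equals $\Psi$ when $E(J)=E$ and is zero otherwise. We claim that both inclusions are quasi-isomorphisms.

For each edge $e$, choose $x_e\in X$ within $\ell/4$ of its midpoint. The ball of radius $t/2$ about $x_e$ lies in the interior of $e$, so adding $x_e$ to $J$ can change $E(J)$ only by $e$. Hence, if $e\notin S$, then $x_e$ is idle for the fibre of $\Psi$ over $S$. By Lemma~\ref{lem-fibre}, $\Psi/\Psi'$ is acyclic. Similarly, if $e\notin E(J)$, then $e$ is idle for the fibre of $\Psi$ over $J$. So $\Psi/\Psi''$ is acyclic, and the claim follows.

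The complex $C(\Psi')$ is $C(F_1)$ with degrees raised by $|E|$, while
\[
  C(\Psi'')=C(\Cov(X,t/2))\otimes C(Z_\Gamma).
\]
The second factor is a bounded complex of free modules. By Lemma~\ref{lem-beta} it is homotopy equivalent to $\kk^{\beta(\Gamma)}$ placed in degree $\nu$. Therefore
\begin{equation}\label{eq-row1}
  \cH^j(F_1)\cong\cH^{j+|E|-\nu}(\Cov(X,t/2))^{\oplus\beta(\Gamma)}=A^j_t.
\end{equation}
The functors $\Psi$, $\Psi'$ and $\Psi''$ increase with $t$, so this isomorphism is natural.

A ball of radius $t/2$ contains at most one vertex of $\Gamma$, and meets any embedded cycle in a set of length at most $t$. As $4t<2\ell$, four balls cannot cover a cycle. Thus $F_1(J)=0$ for $|J|\le4$, and $A^j_t=0$ for $j\le4$.

To find $\cH^*(F_0)$, we use the bicomplex $\bigoplus_J\widetilde C_*(K_J)$ of augmented simplicial chains, as in~\cite[\S4]{LPSS}. The complex $K$ is not a simplex, since points within $\ell/4$ of two distinct vertices of $\Gamma$ are at least $\ell/2$ apart. The functor $J\mapsto\widetilde C_p(K_J)$ is the sum, over $p$-simplices $\sigma$, of the families $\{J\colon J\supset\sigma\}$. Each of these has an idle element outside $\sigma$. So the total complex is acyclic.

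Filtering by $|J|$ gives a spectral sequence, natural in $t$, which converges to zero. Its second page is $\cH^j(F_p)$, and $d_s$ changes $(j,p)$ by $(s,s-1)$. Only the rows $p=-1,0,1$ can be nonzero, and the row $p=-1$ is $\kk$ placed at $j=0$. Since $\cH^3(F_1)=0$, we have $d_3=0$. Hence $d_2$ gives exact sequences
\[
  0\longrightarrow\cH^{j-2}(F_{-1})\longrightarrow\cH^j(F_0)
  \longrightarrow\cH^{j+2}(F_1)\longrightarrow0.
\]
So $\cH^2(F_0)\cong\kk$, and $\cH^j(F_0)\cong A^{j+2}_t$ for $j\ne2$. Together with~\eqref{eq-row1}, this proves~\eqref{eq-structure}.
\end{proof}

\begin{example}
Let $K$ be a graph with $m$ vertices, obtained by dividing each edge of $\Gamma$ into at least three edges of length one. Then $K=R(X,1)$ for its vertex set $X$, and $\Cov(X,1/2)=\{X\}$. So $A_1^j=\kk^{\beta(\Gamma)}$ for $j=m+\chi$, and $A^j_1=0$ otherwise. When $K$ is a cycle, we recover the four classes found in~\cite{LPSS}.
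\end{example}

\subsection{A Weyl law}
The complex $N(M,r)$ is Lov\'asz's neighbourhood complex of the graph that joins points of $M$ at distance greater than $r$. The first half of the next proof is the Borsuk--Ulam argument of Lov\'asz and Walker~\cite{Lov,Wal}. For finite graphs, the relation between neighbourhood complexes and domination is studied in~\cite{MW}.

\begin{proposition}\label{prop-nonzero}
Let $\kk=\FF_2$. Let $M$ be a compact metric space of diameter greater than $r>0$, partitioned into $c$ sets of diameter at most $r$. There are $q\le c+1$ and $\epsilon>0$ such that the map
\[
  \cH^q(\Cov(X,r))\longrightarrow\cH^q(\Cov(X,r+\epsilon))
\]
is nonzero for every finite $\epsilon$-dense $X\subset M$.
\end{proposition}

\begin{proof}
Let $\mathcal Q$ be the poset of pairs $(I,J)$ of nonempty finite subsets of $M$ with $d(I,J)>r$. It is nonempty, and $(I,J)\mapsto I$ maps it to the poset of nonempty faces of $N(M,r)$. For a face $I_0$, the subposet $\{I\supset I_0\}$ deformation retracts onto $\{I=I_0\}$. The latter is the poset of nonempty finite subsets of $M\setminus U(I_0,r)$, which is contractible. By Quillen's fibre lemma, $|\mathcal Q|\simeq N(M,r)$.

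No part of the partition meets both $I$ and $J$. Recording which parts they meet maps $\mathcal Q$ to the face poset of the boundary of the $c$-dimensional cross-polytope. This gives a map $|\mathcal Q|\to S^{c-1}$ that carries the involution $(I,J)\mapsto(J,I)$ to the antipodal map. So the class $w_1$ of the double cover $|\mathcal Q|\to|\mathcal Q|/\ZZ_2$ satisfies $w_1^c=0$. If $\widetilde H_p(|\mathcal Q|)$ vanished for all $p\le c-1$, the Gysin sequence would give $w_1^c\ne0$. Hence $N(M,r)$ carries a nonbounding reduced cycle $z$ of some degree $p\le c-1$.

The cycle $z$ involves finitely many simplices, so it lies in $N(M,r+2\epsilon)$ for some $\epsilon>0$. If $X$ is $\epsilon$-dense, choose $f\colon M\to X$ moving each point by at most $\epsilon$. We obtain simplicial maps
\[
  N(M,r+2\epsilon)\xrightarrow{\ f\ }N(X,r+\epsilon)
  \hookrightarrow N(X,r)\hookrightarrow N(M,r).
\]
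If $d(y,J)>r+2\epsilon$, then $d(y,J\cup f(J))>r$. So the composite is contiguous to the inclusion, and does not kill $[z]$. The middle map is therefore nonzero on $\widetilde H_p$, and hence on $\widetilde H^p$. Apply~\eqref{eq-cov} with $q=p+2$.
\end{proof}

For a graph, the cohomology is confined to a range of degrees whose size does not depend on $r$. The lower bound below follows an argument of Aharoni--Haxell and Meshulam~\cite{AH,Mes}. For the upper bound we use a theorem of Woodroofe~\cite{Woo}, in the following form: if the edges of $G$ are covered by $c$ subgraphs with chordal complements, then $\widetilde H^{q-1}(\Ind(G))=0$ for $q>c$, over any field.

\begin{proposition}\label{prop-window}
Let $\kk$ be a field and $0<r<\ell/4$. For every sufficiently dense finite $X\subset\Gamma$, we have $\cH^q(\Cov(X,r))=0$ unless
\[
  L/r-2|E|\le q\le L/r+\nu.
\]
\end{proposition}

\begin{proof}
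Choose a finite set $Y\subset\Gamma$ that contains $X$ and contains a point outside $U(J,r)$ for each $J\in N(X,r)$. Let $G$ be the bipartite graph on the disjoint union $X\sqcup Y$ in which $x$ and $y$ are adjacent when $d(x,y)\le r$. By Lemma~\ref{lem-attach}(a), $\cH^q(\Cov(X,r))\cong\cH^q(\Ind(G))$.

Let $\ell_e$ be the length of an edge $e$. If $X$ is dense enough, it contains $\lceil\ell_e/r\rceil-2$ points that divide $e$ into segments longer than $r$. Regard these points alternately as vertices in $X$ and in $Y$. Doing this on every edge gives a set $I$ of at least $L/r-2|E|$ vertices of $G$. Any two of them are more than $r$ apart, and any two on the same side of $G$ are more than $2r$ apart. So $I$ is independent, and no vertex has two neighbours in $I$. Take fibres of $\Ind(G)$ over the sets $J$ disjoint from $I$. If $|J|<|I|$, then some vertex of $I$ has no neighbour in $J$ and is idle. By Lemma~\ref{lem-fibre}, $\cH^q(\Ind(G))=0$ for $q<|I|$.

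Next divide each edge $e$ into $\lceil\ell_e/r\rceil$ equal segments. The set $D$ of their endpoints has at most $L/r+\nu$ elements. For $z\in D$, let $G_z\subset G$ consist of the edges $xy$ with
\[
  d(x,z)+d(z,y)\le r.
\]
These subgraphs cover $G$. Indeed, if $d(x,y)\le r$, then a shortest path from $x$ to $y$ either meets $D$ or lies in one segment $[z,z']$. In the second case the sums for $z$ and $z'$ add up to at most $2r$, so one of them is at most $r$.

In the complement of $G_z$, both $X$ and $Y$ are cliques. An induced cycle of length at least four would therefore give edges $xy$, $x'y'$ and nonedges $xy'$, $x'y$ of $G_z$. Adding the corresponding inequalities in pairs gives a contradiction. So these complements are chordal, and $\cH^q(\Ind(G))=0$ for $q>|D|$.
\end{proof}

\begin{theorem}\label{thm-weyl}
Let $\Gamma$ be $2$-connected and $\kk=\FF_2$. For each $0<t<\ell/2$ there is $\epsilon>0$ such that every finite $\epsilon$-dense $X\subset\Gamma$ has the following properties.
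\begin{itemize}
\item[(a)] Some bar of $\BDB(X)$ of nontrivial bidegree contains $[t,t+\epsilon]$.
\item[(b)] If a bar of nontrivial bidegree $(-i,2j)$ contains $t$, then $|j-2L/t|\le3|E|$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $\beta(\Gamma)>0$, part (a) follows from Theorem~\ref{thm-structure} and Proposition~\ref{prop-nonzero} with $r=t/2$. In (b), Theorem~\ref{thm-structure} gives $j=q+\chi$ or $j=q+\chi-2$, with $q$ in the range of Proposition~\ref{prop-window}. The estimate follows because $2\le\nu\le|E|$.
\end{proof}

Stability now lets us pass to noisy samples.

\begin{corollary}
Let finite metric spaces $X_n$ and $X_n'$ converge to $2$-connected metric graphs $\Gamma$ and $\Gamma'$ in the Gromov--Hausdorff distance. If $W_\infty(\BDB(X_n),\BDB(X'_n))\to0$ over $\FF_2$, then $\Gamma$ and $\Gamma'$ have the same total length.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm-stability}, we may assume that $X_n$ and $X_n'$ are increasingly dense subsets of $\Gamma$ and $\Gamma'$. Fix a small $t$, take a small $\epsilon$ as in Theorem~\ref{thm-weyl} for $\Gamma$, and let $t<s<t+\epsilon$. For large $n$, the bar in part (a) is matched to a bar of $\BDB(X_n')$ of the same bidegree that contains $s$. Part (b), applied to both graphs, gives $|2L/t-2L'/s|\le3|E|+3|E'|$. Let $s\to t$, and then $t\to0$.
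\end{proof}

\begin{example}\label{ex-manifold}
Let $M$ be a closed connected Riemannian $n$-manifold, let $r>0$ be small, and let $K$ be the nerve of the closed $r$-balls centred at a finite set $X\subset M$. Passing to slightly larger open balls changes neither $K$ nor $\Cov(X,r)$. A proper open subset of $M$ has no homology in degree $n$. So over $\FF_2$ the nerve theorem identifies $F_n$ with $\Cov(X,r)$. Let $c(r)$ be the least size of an $r$-dense set. By Proposition~\ref{prop-nonzero}, if $X$ is sufficiently dense, then $\HH_{n+1-j,2j}(\cZ_K)\ne0$ for some $j$, and the least such $j$ lies between $c(r)$ and $c(r/2)+1$. It therefore has order $\operatorname{vol}(M)\,r^{-n}$.
\end{example}

\section{Complexity}\label{sec-complexity}

Subsets of $\ZZ^2$ carry the Euclidean metric, and $S_w=\ZZ\times\{0,\dots,w\}$ denotes the strip of width $w\ge1$. A barcode is written as a list of its distinct bars in each bidegree, with multiplicities in binary.

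\subsection{Ordinary bigraded barcodes in a strip}

\begin{proposition}\label{prop-easy}
Fix $w$ and a finite field $\kk$. Then $\BB(X)$ can be computed in polynomial time for finite $X\subset S_w$.
\end{proposition}

\begin{proof}
Order $X$ lexicographically and put $h=2w(w+1)$. For $u<v$ in a subset $J\subset X$, the \emph{span} of the edge $uv$ is the number of points of $J$ in $[u,v]$. Let $R'(J,t)$ be the flag subcomplex of $R(J,t)$ on the edges of span at most $h$. We claim that its inclusion is a homotopy equivalence.

Remove the other edges in order of decreasing span. When $uv$ is about to be removed, every common neighbour of $u$ and $v$ lies in $[u,v]$. Since the span exceeds $h$, some $z\in J$ has first coordinate satisfying $u_1+w\le z_1\le v_1-w$. For every $y\in J\cap[u,v]$,
\[
  |y-z|\le|y_1-z_1|+w\le v_1-u_1\le t.
\]
If $y\ne z$, the edge $yz$ is still present, as it has smaller span. So the link of $uv$ is a cone with apex $z$, and removing $uv$ preserves the homotopy type. This proves the claim.

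The multiplicities in $\BB(X)$ are alternating sums of ranks of structure maps between the $O(|X|^2)$ critical scales. So it suffices, given $p\ge0$, $j$ and $s\le t$, to sum the rank of $\widetilde H_p(R'(J,s))\to\widetilde H_p(R'(J,t))$ over all $J$ of size $j$. In terms of the augmented chain complexes $C^s_*\subset C^t_*$, this rank is
\[
  \dim C_p^s-\rk\partial^s_p-\rk\partial^t_{p+1}
  +\rk\bigl(C^t_{p+1}\to C^t_p/C^s_p\bigr).
\]
Each of the four terms is the dimension of a space generated by vectors $c_\sigma$, one for each set $\sigma$ lying within $h$ consecutive points of $J$. Here $c_\sigma$ is a linear combination of subsets of $\sigma$, possibly zero, that depends only on $\sigma$, $p$, $s$ and $t$. We sum each term separately.

Choose the points of $J$ one at a time, in increasing order, and let $U$ be generated by the vectors seen so far. Define the \emph{state} to consist of the number of chosen points, the last $h$ of them, the number $\dim U$, and the subspace $U_0\subset U$ of vectors involving only subsets of those last points. Let $U'$ be generated by the vectors that arrive with the next point. It lies in the space $W$ with basis the subsets of the last $h$ points together with the new one. Since $U\cap W=U_0$, we have
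\[
  (U+U')\cap W=U_0+U',\qquad (U+U')/U\cong(U_0+U')/U_0.
\]
So the new state is determined by the old state and the new point. As $h$ is fixed and $\kk$ is finite, there are polynomially many states. Dynamic programming counts the sets $J$ that lead to each state, and this gives the required sum.
\end{proof}

\subsection{From graphs to planar point clouds}
We use three moves on a simple graph $G$.
\begin{itemize}
\item[(M1)] Choose a vertex $u$ and a nonempty proper subset $S$ of its neighbours. Delete the edges from $u$ to $S$, add a path $u\,y_1y_2y_3$, and join $y_3$ to $S$.
\item[(M2)] Choose distinct vertices $u,u'$. Add a $4$-cycle, and join two adjacent vertices of it to $u$ and to $u'$, respectively.
\item[(M3)] Delete two disjoint edges $ac$ and $bd$. Add vertices $y_1,y_2,y_3$ and edges $y_1y_2$, $y_3d$. Add a $4$-cycle $P$ whose vertices are joined in cyclic order to $a,b,c,y_1$, and a $4$-cycle $P'$ whose vertices are joined in cyclic order to $a,y_2,c,y_3$.
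\end{itemize}
For $|S|=1$, move (M1) inserts three vertices into an edge, as in~\cite{Cso}. Move (M3) removes a crossing: place $b,P,y_1,y_2,P',y_3,d$ from west to east, with $a$ to the north and $c$ to the south. That planar graphs suffice to realize all independence complexes up to suspension goes back to Skwarski~\cite{Skw}. We need to control width and connectivity as well.

\begin{lemma}\label{lem-moves}
Each move changes $\widetilde H^*(\Ind(G))$ only by a shift of degree, and preserves $2$-connectedness.
\end{lemma}

\begin{proof}
For (M1), apply Lemma~\ref{lem-attach}(b) with parts $\{y_1,y_3\}$ and $\{y_2\}$. The second part is never blocked, and the first is blocked exactly by the sets containing a deleted edge. For (M2), the $4$-cycle is complete bipartite, and neither part can be blocked.

For (M3), write the new independence complex as $K[P][P']$. Its fibre over $J\in K$ is the tensor product of the fibres of $K[P]$ and $K[P']$. Suppose $J$ contains $a$ and $c$. Since $J$ omits $y_1$ or $y_2$, it blocks exactly one part of $P$ or exactly one part of $P'$, so the fibre is acyclic. We may therefore restore the edge $ac$ without changing the cohomology. Lemma~\ref{lem-attach}(b) now applies to $P'$ and to $P$, and replaces them by the edges $y_2y_3$ and $by_1$. The result is $G$ with three vertices inserted into $bd$, to which the argument for (M1) applies.

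Now let $G$ be $2$-connected. Move (M2) adds two ears. After (M1), deleting a vertex of the path $u\,y_1y_2y_3$ leaves $G-u$ with the rest of the path attached to it. Deleting any other vertex $x$ leaves a graph that contracts onto $G-x$. After (M3), the new vertices span a connected graph joined to each of $a,b,c,d$, so no old vertex is a cut vertex. If a new vertex is deleted, the old ones remain connected, because $G-bd$ is connected and $a$ is still joined to $c$ through $P$ or $P'$. Finally, every new vertex has two paths to old vertices that share only their starting point.
\end{proof}

A graph with ordered vertices has \emph{bandwidth} at most $b$ if adjacent vertices are at most $b$ places apart.

\begin{proposition}\label{prop-plane}
Given a graph $G$ with at least three vertices and bandwidth at most $b$, one can construct in polynomial time a finite set $X\subset S_w$, where $w$ depends only on $b$, with the following properties. Every full subcomplex of $R(X,2)$ is homotopy equivalent to a graph. There are integers $s$ and $\beta\ge1$ such that $\HH_*(\cZ_{R(X,2)})$ is given by~\eqref{eq-structure} with
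\[
  A^j_2\cong\widetilde H_{s-j}(\Ind(G))^{\oplus\beta}\quad\text{for all }j.
\]
\end{proposition}

\begin{proof}
Apply (M2) to every pair of vertices that are one or two places apart. These pairs form a $2$-connected graph, so the result is $2$-connected. Then apply (M1) with $|S|=2$ until all degrees are at most three. List each new vertex next to the vertex from which it arose. The bandwidth remains bounded in terms of $b$.

Place the $k$th vertex at $(3k,0)$, and assign its edges distinct ports among $(3k-1,0)$, $(3k,0)$ and $(3k+1,0)$. Draw each edge along the axis to its port, up to a positive integer height, across, and down through its other port. Choose the heights greedily, so that edges with overlapping horizontal ranges have different heights. The heights are bounded in terms of $b$, and edges meet away from their ends only in transverse double crossings.

At each crossing, insert three vertices into both edges by (M1), so that the two crossing edges have ends of degree two close to the crossing. Then apply (M3). This replaces the contents of a small square by one fixed plane graph with degrees at most three. After magnifying by an absolute constant, we can draw this graph along grid lines. We now have a $2$-connected graph drawn on the grid without crossings.

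Magnify by $100$. On each edge, choose one straight piece of length $100$ coming from a unit grid segment. In its middle insert a rectangular detour of width $10$ and height $10$, $11$ or $12$, so that the length of the edge becomes $1$ modulo $3$. Call the resulting metric graph $\Gamma$, and put $X=\Gamma\cap\ZZ^2$. After a translation, $X\subset S_w$ with $w$ depending only on $b$. Let $G'$ be the graph on $X$ whose edges are the unit segments of $\Gamma$. It arises from the previous graph by further insertions of three vertices. By Lemma~\ref{lem-moves} over $\ZZ$ and the universal coefficient theorem, $\widetilde H_*(\Ind(G'))$ is a shift of $\widetilde H_*(\Ind(G))$.

Disjoint straight pieces of $\Gamma$ are at least $10$ apart. So two points of $X$ have Euclidean distance at most $2$ exactly when their distance in $\Gamma$ is at most $2$. Hence $R(X,2)$ is the same for the two metrics. As $\ell\ge100$, Proposition~\ref{prop-nerve} and Theorem~\ref{thm-structure} apply with $t=2$, and $\beta=\beta(\Gamma)\ge1$.

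A set $J\subset X$ is $1$-dense in $\Gamma$ if and only if it meets every edge of $G'$, that is, $X\setminus J\in\Ind(G')$. Up to signs of generators, taking complements identifies $C(\Cov(X,1))$ with the augmented chain complex of $\Ind(G')$. Thus
\[
  \cH^q(\Cov(X,1))\cong\widetilde H_{|X|-q-1}(\Ind(G')),
\]
which gives the formula.
\end{proof}

The barycentric subdivision of any finite simplicial complex is an independence complex. Applying the proposition to Moore spaces, we obtain:

\begin{corollary}
Every finitely generated abelian group is a direct summand of $\HH_*(\cZ_{R(X,2)};\ZZ)$ for some finite $X\subset\ZZ^2$ such that $H_*(\cZ_{R(X,2)};\ZZ)$ is torsion-free.
\end{corollary}

\subsection{From machines to graphs}
We encode a computation by words that change one letter at a time. This device is familiar from reconfiguration problems of bounded bandwidth~\cite{Wro}.

\begin{proposition}\label{prop-machine}
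Let $\Lambda$ be a language in $\PSPACE$. There are a constant $b$ and a polynomial-time construction of graphs $G_\xi$ of bandwidth at most $b$ such that, for every $\kk$, we have $\widetilde H^*(\Ind(G_\xi))\ne0$ if and only if $\xi\in\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: a machine.} We construct a machine on $n\ge4$ cells, where $n$ is polynomial in $|\xi|$. Its state set $Q$ and alphabet $\Sigma$ do not depend on $\xi$. Cell $i$ has its own partial transition function $\delta_i$ from $Q\times\Sigma$ to $Q\times\Sigma\times\{\pm1\}$, and the head never leaves the tape. The machine will have a configuration from which it runs forever if and only if $\xi\in\Lambda$.

Take a one-tape Turing machine that decides $\Lambda$ on $n$ cells in fewer than $2^n$ steps and stops on the first cell. Write its configurations as words of length $n$. One step is then a map $\Phi$ in which each new letter depends on the old letter and its neighbours. We extend this local rule to all words, and let it fix the halting configurations.

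Our machine has a track for such a word, a track for an $n$-bit counter and a scratch track. Each state prescribes a direction of travel, which is reversed only at the ends of the tape. Each return to the first cell begins a new \emph{round}, with the finite control reinitialized to one of two modes. A \emph{reset} round writes the initial configuration for $\xi$, which is stored in the $\delta_i$, and sets the counter to zero. It is followed by a \emph{computing} round. A computing round applies $\Phi$ and adds one to the counter. If the counter does not overflow, another computing round follows. If it overflows, the machine begins a reset round when the first cell shows the accepting state, and stops otherwise.

From any configuration, an infinite run must begin a round, and hence must eventually perform a complete reset round. It then performs $2^n$ computing rounds, and continues only if $\xi\in\Lambda$. Conversely, if $\xi\in\Lambda$, this sequence of rounds repeats forever. Finally, we add to the state a clock in $\ZZ/3$ that advances at every step.

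\smallskip
\emph{Step 2: changing one letter at a time.} Let $\Omega$ consist of a \emph{left} copy of $\Sigma$, a \emph{right} copy of $\Sigma$, and the \emph{heads} $(q,\sigma)\in Q\times\Sigma$. A head in position $i$ is \emph{dead} if $\delta_i$ is undefined on it. All other letters are \emph{live}. Let $W\subset\Omega^n$ consist of the words made of a string of left letters, then one or two heads, then a string of right letters; either string may be empty. If there are two heads, we require that one of them, the \emph{old} head, is live, and that its transition leads to the position and state of the other. The clocks determine which head is old. A word is live if all its letters are, and dead otherwise.

For a live word $\omega\in W$, define $\varphi(\omega)\in W$ as follows. If $\omega$ has one head, replace the letter to which it moves by the head with the same tape symbol and the new state. If $\omega$ has two heads, replace the old one by the left or right copy, as appropriate, of the symbol that it writes. So $\varphi$ changes exactly one letter, and two applications perform one step of the machine. It has no orbit of period one or two, and it has a periodic orbit if and only if $\xi\in\Lambda$.

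Let $T$ be the graph on $W$ with an edge $\{\omega,\varphi(\omega)\}$ for each live $\omega$, and let $W_0$ be the set of dead words. Each component of $T$ either is a tree with exactly one dead word, or has exactly one cycle and no dead word. Therefore
\begin{equation}\label{eq-cycle}
  H^*(T,W_0)\ne0\quad\Longleftrightarrow\quad\xi\in\Lambda.
\end{equation}

\smallskip
\emph{Step 3: a locally defined family.} Order $V=\{1,\dots,n\}\times\Omega$ lexicographically, and regard words as $n$-element subsets of $V$. Let $\cA$ consist of the sets $\omega$ and $\omega\cup\varphi(\omega)$ for all live $\omega\in W$. It has two properties.
\begin{itemize}
\item[(i)] Each member has a \emph{core} of one or two adjacent positions, namely those containing a head. Every earlier position holds a single left letter, and every later position a single right letter. Replacing these letters by others of the same kind gives another member.
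\item[(ii)] A subset of a member is a member if and only if it has a live letter in every position.
\end{itemize}
A \emph{window} is a set of four consecutive positions. Let $K$ be the simplicial complex of those $J\subset V$ whose restriction to each window is contained in a member of $\cA$. We claim that
\begin{equation}\label{eq-local}
  \cA=\{J\in K\colon J\text{ has a live letter in every position}\}.
\end{equation}
One inclusion is clear. Let $J$ belong to the right-hand side. By (ii), on each window $J$ coincides with a member of $\cA$. So each position of $J$ either contains a head, or holds a single left letter, or holds a single right letter. Call positions of the last two kinds left and right. By (i), the first position is not right, the last is not left, a left position is never followed by a right one, and a right position is followed only by right ones. Hence there is a first position $i$ that is not left, and it contains a head. Choose a member $J'$ that agrees with $J$ on those of the positions $i-1,\dots,i+2$ that exist. Its core begins at $i$ and lies in $\{i,i+1\}$. Outside this core, $J$ and $J'$ have letters of the same kinds. So $J\in\cA$ by (i), which proves~\eqref{eq-local}.

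The generators of $C(\cA)$ are the live vertices of $T$, in degree $n$, and the edges of $T$, in degree $n+1$. The two ends of an edge have opposite incidence signs, since they differ in a single position. Thus $\cH^{n+*}(\cA)\cong H^*(T,W_0)$.

\smallskip
\emph{Step 4: the graph.} Each minimal nonface of $K$ lies in a window. These nonfaces can be listed in polynomial time, by (i), because there are only $O(n)$ possible cores with their contents. Start with the edgeless graph on $V$. For each minimal nonface $S$, add a star with one leaf for each $v\in S$, and join that leaf to $v$. For each position, add a vertex joined to the live letters in that position. Call the result $G_\xi$.

The centre of a star is never blocked, and its set of leaves is blocked exactly by the sets containing $S$. By Lemma~\ref{lem-attach}(b), we can remove the stars one at a time, forbidding $S$ and shifting degrees by one each time. Lemma~\ref{lem-attach}(a) and~\eqref{eq-local} then show that $\cH^*(\Ind(G_\xi))$ is a shift of $\cH^*(\cA)$. By~\eqref{eq-cycle}, it is nonzero exactly when $\xi\in\Lambda$.

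Assign each star to the first position of its nonface. Then every position carries a bounded number of vertices, and every edge joins positions at most three apart. Ordering the vertices by position gives bounded bandwidth.
\end{proof}

\subsection{Hardness of double homology}

\begin{theorem}\label{thm-hard}
There is a constant $w$ such that, for every field $\kk$, the following problem is $\PSPACE$-complete: given a finite set $X\subset S_w$, decide whether
\[
  \dim\HH_*(\cZ_{R(X,2)})=2.
\]
If $\kk$ is finite, the barcode $\BB(X)$ can be computed in polynomial time on the same inputs.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop-machine} to a $\PSPACE$-complete language $\Lambda$, and then Proposition~\ref{prop-plane} to $G_\xi$. In polynomial time this gives $X\subset S_w$, with $w$ independent of $\xi$ and $\kk$. If $\xi\notin\Lambda$, the double homology is $\kk_{(0,0)}\oplus\kk_{(-1,4)}$. If $\xi\in\Lambda$, it also has a class of nontrivial bidegree. Since $\PSPACE$ is closed under complements, the problem is $\PSPACE$-hard.

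For membership, we may take $\kk$ to be a prime field. The differential of $C(F_p)$ is induced on homology by chain maps between the complexes $\bigoplus_{|J|=j}\widetilde C_*(R(J,2))$. For a chain map $f\colon B_*\to B'_*$, the induced map in degree $p$ has rank
\[
  \rk\begin{pmatrix}\partial^B_p&0\\ f_p&\partial^{B'}_{p+1}\end{pmatrix}
  -\rk\partial^B_p-\rk\partial^{B'}_{p+1}.
\]
So each $\dim\cH^j(F_p)$ is a signed sum of a bounded number of ranks of matrices of size $2^{O(|X|)}$. Their entries lie in $\{0,\pm1\}$ and can be computed from the indices in polynomial time. Rank over a prime field is computable by uniform circuits of polynomial size and polylogarithmic depth~\cite{Mul}, and hence in space polylogarithmic in the size of the matrix~\cite{Bor}. Recomputing entries when they are needed, we use space polynomial in the input.

The last assertion is Proposition~\ref{prop-easy}.
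\end{proof}

The complexes in the reduction are flag complexes of dimension three, so they can be given by lists of all their faces. If either having or not having double homology of rank two could always be certified in polynomial time for such complexes, then $\mathsf{NP}=\PSPACE$ would follow.

A single fixed bidegree $(-i,2j)$ can be computed in time $|X|^{O(j)}$. By Theorem~\ref{thm-weyl}, however, the information about a densely sampled graph at scale $t$ lies at $j$ close to $2L/t$, so fixing $j$ discards all small scales. Allowing a small error does not help either:

\begin{corollary}
With $w$ as in Theorem~\ref{thm-hard}, it is $\PSPACE$-hard to compute, for finite $X\subset S_w$, a bigraded barcode within bottleneck distance $1/20$ of $\BDB(X)$.
\end{corollary}

\begin{proof}
No distance in $\ZZ^2$ lies strictly between $2$ and $\sqrt5$. So a bar of $\BDB(X)$ that meets $[2,\sqrt5)$ contains this interval. Put $\delta=1/20$, and note that $4\delta<\sqrt5-2$. In any bidegree, $\BDB(X)$ therefore has a bar containing $2$ if and only if the approximation has a bar containing $[2+\delta,\sqrt5-\delta)$. Checking this in the nontrivial bidegrees decides the instances constructed in Theorem~\ref{thm-hard}.
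\end{proof}

\begin{thebibliography}{BLPSS}

\bibitem[AH]{AH} R.~Aharoni and P.~Haxell. Hall's theorem for hypergraphs. \emph{J. Graph Theory} 35 (2000), 83--88.

\bibitem[AS]{AS} M.~Adamaszek and J.~Stacho. Complexity of simplicial homology and independence complexes of chordal graphs. \emph{Comput. Geom.} 57 (2016), 8--18.

\bibitem[BKRR]{BKRR} U.~Bauer, M.~Kerber, F.~Roll and A.~Rolle. A unified view on the functorial nerve theorem and its variations. \emph{Expo. Math.} 41 (2023).

\bibitem[BLPSS]{BLPSS} A.~Bahri, I.~Limonchenko, T.~Panov, J.~Song and D.~Stanley. A stability theorem for bigraded persistence barcodes. \emph{Discrete Comput. Geom.} (2025); arXiv:2303.14694.

\bibitem[Bor]{Bor} A.~Borodin. On relating time and space to size and depth. \emph{SIAM J. Comput.} 6 (1977), 733--744.

\bibitem[CCC1]{CCC1} L.~Caputi, D.~Celoria and C.~Collari. Categorifying connected domination via graph \"uberhomology. \emph{J. Pure Appl. Algebra} 227 (2023), 107381.

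\bibitem[CCC2]{CCC2} L.~Caputi, D.~Celoria and C.~Collari. Bridging between \"uberhomology and double homology. arXiv:2406.18778.

\bibitem[Cra]{Cra} H.~Crapo. A higher invariant for matroids. \emph{J. Combin. Theory} 2 (1967), 406--417.

\bibitem[Cso]{Cso} P.~Csorba. Subdivision yields Alexander duality on independence complexes. \emph{Electron. J. Combin.} 16(2) (2009), R11.

\bibitem[ET]{ET} B.~Everitt and P.~Turner. Deletion-restriction for sheaf homology of graded atomic lattices. arXiv:1902.00399.

\bibitem[KSV]{KSV} D.~Kishimoto, D.~Stanley and C.~G.~Valenzuela Ruiz. Moment angle complexes and duality for tight manifolds. arXiv:2604.16739.

\bibitem[Lat]{Lat} J.~Latschev. Vietoris--Rips complexes of metric spaces near a closed Riemannian manifold. \emph{Arch. Math.} 77 (2001), 522--528.

\bibitem[Lov]{Lov} L.~Lov\'asz. Kneser's conjecture, chromatic number, and homotopy. \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

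\bibitem[LPSS]{LPSS} I.~Limonchenko, T.~Panov, J.~Song and D.~Stanley. Double cohomology of moment-angle complexes. \emph{Adv. Math.} 432 (2023), 109274.

\bibitem[Mes]{Mes} R.~Meshulam. The clique complex and hypergraph matching. \emph{Combinatorica} 21 (2001), 89--94.

\bibitem[Mul]{Mul} K.~Mulmuley. A fast parallel algorithm to compute the rank of a matrix over an arbitrary field. \emph{Combinatorica} 7 (1987), 101--104.

\bibitem[MW]{MW} T.~Matsushita and S.~Wakatsuki. Dominance complexes, neighborhood complexes and combinatorial Alexander duals. \emph{J. Combin. Theory Ser. A} (2025).

\bibitem[NR]{NR} U.~Nagel and V.~Reiner. Betti numbers of monomial ideals and shifted skew shapes. \emph{Electron. J. Combin.} 16(2) (2009), R3.

\bibitem[Rud]{Rud} D.~Rudolph. Towards a universal gateset for $\mathsf{QMA}_1$. arXiv:2411.02681.

\bibitem[Skw]{Skw} M.~Skwarski. \emph{Operacje grafowe i topologia kompleks\'ow zbior\'ow niezale\.znych}. Master's thesis, University of Warsaw, 2010.

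\bibitem[SV]{SV} D.~Stanley and C.~G.~Valenzuela Ruiz. Double homology and wedge-decomposable simplicial complexes. arXiv:2308.15702.

\bibitem[Val]{Val} C.~G.~Valenzuela Ruiz. Sphere triangulations and their double homology. arXiv:2405.00990.

\bibitem[Vir]{Vir} \v Z.~Virk. Rips complexes as nerves and a functorial Dowker-nerve diagram. arXiv:1906.04028.

\bibitem[Wal]{Wal} J.~W.~Walker. From graphs to ortholattices and equivariant maps. \emph{J. Combin. Theory Ser. B} 35 (1983), 171--192.

\bibitem[Woo]{Woo} R.~Woodroofe. Matchings, coverings, and Castelnuovo--Mumford regularity. \emph{J. Commut. Algebra} 6 (2014), 287--304.

\bibitem[Wro]{Wro} M.~Wrochna. Reconfiguration in bounded bandwidth and tree-depth. \emph{J. Comput. System Sci.} 93 (2018), 1--10.

\bibitem[ZZ]{ZZ} Z.~Zhang and L.~Zhong. On the rank of the double cohomology of moment-angle complexes. arXiv:2404.06763.

\end{thebibliography}

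\end{document}
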